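\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem*{theorem*}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem*{corollary*}{\bf Corollary}
\newtheorem{question}[theorem]{\bf Question}

\title{Weaves Are Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed planar curve carries a prescribed knot as soon as some disk meets it in a large enough square grid, whatever the curve does outside that disk. This extends the universality of potholder curves, and answers a question of Even-Zohar, Hass, Linial and Nowik. We also answer their question on bipartite Gauss subwords for meanders, and more generally for curves made of boundedly many simple arcs.
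\end{abstract}

\maketitle

\section{Introduction}

A closed planar curve \emph{carries} a knot $K$ if its double points can be made into over- and undercrossings so as to give a diagram of~$K$. Following Even-Zohar, Hass, Linial and Nowik~\cite{EHLN}, we call an infinite set of curves \emph{universal} if, for each knot, only finitely many of its members fail to carry that knot. All curves and arcs are generic, with finitely many transverse double points.

The main theorem of~\cite{EHLN} concerns one sequence of curves. For odd~$n$, take a grid of $n$ horizontal and $n$ vertical segments. Join each family back and forth into a simple arc, and join the two arcs at two opposite corners. This is the $n\times n$ \emph{potholder}.

\begin{theorem}[\cite{EHLN}]\label{potholder}
Every knot is carried by the $n\times n$ potholder for some odd~$n$.
\end{theorem}

We show that the grid alone accounts for this. The way its segments are joined plays no role.

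\bigskip\noindent
{\bf Earlier Work}

\nopagebreak\medskip\noindent
Several other specific patterns are known to carry all knots. Among them are stars~\cite{Adams}, billiard curves~\cite{KP}, and the closures of braids with one moving strand, studied by Makanin~\cite{Mak} and Kneissler~\cite{Kne}. Each proof uses the shape of the whole curve. Later work on potholders has been quantitative. Belousov~\cite{Bel} shows that $n=O(1.558^{c})$ suffices in Theorem~\ref{potholder} for a knot with $c$ crossings.

For curves of unrestricted shape, the known results produce special knots. Taniyama~\cite{Tan} characterized the curves that carry a few small knots; see~\cite{AS} for a recent account. Medina and Salazar~\cite{MS} showed that every large reduced curve carries a large $(2,p)$ torus knot, twist knot, or connected sum of trefoils.

\bigskip\noindent
{\bf Universality of Weaves}

\nopagebreak\medskip\noindent
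A curve \emph{contains an $N\times N$ weave} if some closed disk $Q$ can be identified with a rectangle in the $xy$-plane, so that the curve meets $Q$ in exactly $N$ full segments parallel to the $x$-axis and $N$ full segments parallel to the $y$-axis. We call these the \emph{rows} and the \emph{columns}. Nothing is assumed about the order or the directions in which they are traversed, or about the curve outside~$Q$.

It was asked in~\cite[Question 7.3]{EHLN} whether large weaves force universality. Our main result says that they do.

\begin{theorem}\label{weave}
For every knot $K$ there is an $N$ such that every curve containing an $N\times N$ weave carries~$K$. If the $n\times n$ potholder carries $K$, then one can take $N=2^{137n^5}$.
\end{theorem}

The difficulty is that unused lines cannot simply be deleted. They join the lines that we do use, and they wind around the crossings that we choose. We deal with them in three stages. First we erase loops, until all the columns of a smaller weave precede all its rows. Next we select rows that the curve reaches in a nested order, and use them to make one arc follow any prescribed path around the columns. Finally we look at the result from the side, where it becomes a potholder diagram. Theorem~\ref{potholder} is used in this last stage.

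\bigskip\noindent
{\bf Universality of Meanders}

\nopagebreak\medskip\noindent
A second extension of Theorem~\ref{potholder} was proposed in terms of the \emph{Gauss word}, the cyclic list of crossings met along the curve. A \emph{subword} is what remains of it after some crossings are ignored. A word is \emph{bipartite} if each letter occurs once in each half. Question~7.4 of~\cite{EHLN} asks whether a set of curves is universal if each bipartite word is a subword of all but finitely many of them.

We prove this for \emph{meanders}, the curves that consist of two simple arcs. No weave is assumed here.

\begin{theorem}\label{meander}
For every knot $K$ there is an $M$ with the following property. Let $A$ and $B$ be simple subarcs of a curve, with disjoint parameter intervals. Suppose that each can be divided into $M+1$ pieces, so that every piece of $A$ crosses every piece of~$B$. Then the curve carries~$K$.
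\end{theorem}

\begin{corollary}\label{gauss}
Let $\mathcal U$ be a set of curves, each made of at most $k$ simple arcs. If each bipartite word is a subword of all but finitely many curves of $\mathcal U$, then $\mathcal U$ is universal.
\end{corollary}

We do not settle the question without the bound on the number of simple arcs, and we do not improve the known bounds on the size of potholders. Section~\ref{questions} discusses what remains.

\section{Arcs and Lifts}

We draw curves on $S^2$ and place knots in $S^2\times\R\subset S^3$. The last coordinate $z$ is the \emph{height}. A segment $\{p\}\times[a,b]$ is a \emph{post} over~$p$. A \emph{cap} is an embedded arc in $S^2\times[a,\infty)$, with both ends at height~$a$, along which the height first rises and then falls. A cap is unknotted, so up to isotopy it depends only on its ends. A \emph{cup} is a cap turned upside down.

It is convenient to let open arcs carry knots too. A \emph{lift} of an arc $W\subset S^2$ is an embedded arc that projects onto~$W$, and possibly contains posts. Its \emph{closure} is obtained by dropping posts from its two ends to a level below the whole lift, and joining them by a cup. We say that $W$ \emph{carries} $K$ if the closure of some lift is~$K$.

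The first two operations below are versions of the subcurve relation of~\cite{EHLN}.

\begin{lemma}\label{moves}
Let the arc $W'$ be obtained from $W$ in one of the following ways.
\begin{enumerate}
\item[(a)] $W$ is an arc or a closed curve, and $W'$ is a subarc of it.
\item[(b)] $W$ is an arc, and we \emph{erase a loop}: we delete the part of $W$ between its two visits to some crossing.
\item[(c)] $W$ is an arc, and we remove a bigon face that contains neither end of~$W$.
\end{enumerate}
Then every knot carried by $W'$ is carried by $W$.
\end{lemma}

\begin{proof}
Start with a lift of $W'$. In case (a), lift the omitted parts below it, falling after the end of $W'$ and rising before its start. They become part of the closing cup. In case (b), lift the loop to a cap above everything else. This cap can be shrunk to the crossing. Case (c) is a Reidemeister~II move.
\end{proof}

Our isotopies rest on the following standard fact about monotone arcs.

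\begin{lemma}\label{layer}
Let $P$ be a finite subset of a surface~$F$. Consider two embedded arcs in $(F\setminus P)\times[a,b]$ with the same ends, along both of which the last coordinate is monotone. If their projections are homotopic in $F\setminus P$ with ends fixed, then the arcs are isotopic in $(F\setminus P)\times[a,b]$ with ends fixed.
\end{lemma}

\begin{proof}
After a small perturbation, both arcs are graphs of maps from an interval to $F\setminus P$. The graphs of a homotopy between these maps are all embedded.
\end{proof}

\section{Separated Weaves}

A weave in an arc $W$ is \emph{separated} if $W$ traverses all the columns before all the rows. In this section and the next two we fix a knot $K$ that is carried by the $n\times n$ potholder, and we put
\[
r=17n^5,\qquad R=4^r .
\]
Note that $r$ is odd.

\begin{proposition}\label{separated}
Every arc that contains a separated $R\times R$ weave carries~$K$.
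\end{proposition}

We first describe $K$ by a word. Let $b_1,\dots,b_n$ be interior points of a rectangle $Q\subset S^2$, with a common $x$-coordinate and decreasing $y$-coordinates. Fix a base point $*$ outside~$Q$. For $S\subseteq\{1,\dots,n\}$, consider a path that crosses $Q$ with $y$ decreasing, passing to the left of $b_i$ if $i\in S$ and to its right otherwise. Join its ends to $*$ outside~$Q$. This defines a class $a_S\in\pi_1(S^2\setminus\{b_1,\dots,b_n\},*)$. Writing $a_i=a_{\{i\}}$, we have
\begin{equation}\label{relations}
a_S=\prod_{i\in S}a_i \quad\text{in increasing order},\qquad a_1a_2\cdots a_n=1 .
\end{equation}

In a slab $S^2\times[0,\ell]$, the \emph{snake} is the arc that starts at $(b_1,\ell)$, goes down over $b_1$, up over $b_2$, down over $b_3$, and so on, and ends at $(b_n,0)$. It lies above the segment $b_1b_n$, and it turns near the top and the bottom of the slab. Add a second strand, which rises from $(*,0)$ to $(*,\ell)$ and traces a loop $w$ at the heights between the turns. Close the two strands with a cap and a cup. By Lemma~\ref{layer}, the resulting knot $K_n(w)$ depends only on the class of~$w$. It is the plat closure of a braid with one moving strand, as in~\cite[Section~5]{EHLN}.

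\begin{lemma}\label{word}
We have $K=K_n(w)$ for a word $w$ of length at most $n^2$ in the letters~$a_i^{\pm1}$.
\end{lemma}

\begin{proof}
Stand a potholder diagram of $K$ upright in the plane of the snake. Its vertical segments form the snake. Its other arc rises monotonically, and passes the snake on the left or on the right at each of the $n^2$ crossings. Each passage on the left contributes one letter.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{separated}]
Write the arc as $V$ followed by $H$, where $V$ contains the columns, $H$ contains the rows, and their common end $p_0$ lies outside the rectangle~$Q$ of the weave. Narrow $Q$ so that it has exactly $2n^2+1$ columns.

\medskip\noindent
\textbf{Step 1: Nested rows.}
Let $I_0$ be the open interval of $y$-coordinates of~$Q$. Given $I_{k-1}$, let $u_k$ be the $y$-coordinate of the first row of $H$ that lies in $I_{k-1}$. Let $I_k$ be a component of $I_{k-1}\setminus\{u_k\}$ with the larger number of rows. Then $I_k$ has at least $2^{2r-1-k}-1$ rows, so $u_1,\dots,u_{2r-1}$ are defined.

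Pick $y_*\in I_{2r-1}$ that is not the coordinate of a row. At least $r$ of the $u_k$ lie on one side of~$y_*$. After a half-turn of $Q$ if necessary, we may assume that they exceed~$y_*$. These values decrease with~$k$, and each satisfies $[y_*,u_k]\subset I_{k-1}$.

Replace $Q$ by its part $y\ge y_*$, and call the side $y=y_*$ its \emph{base}. We have found rows $h_1,\dots,h_r$, traversed in this order and with coordinates $y_1>\dots>y_r$, such that
\begin{equation}\label{nested}
H\text{ does not meet } Q\cap\{y\le y_i\}\text{ before it enters } h_i .
\end{equation}

By Lemma~\ref{moves}(a), we may delete the part of $V$ before its first point $s$ on the base. This leaves $m$ columns, where $2n^2\le m\le 2n^2+1$. Name them $v_1,\dots,v_m$ in the order of traversal. They divide $Q$ into $m+1$ \emph{gaps}.

\medskip\noindent
\textbf{Step 2: An arbitrary path around the columns.}
Lift $V$ so that it goes from $(s,0)$ to $(p_0,m+1)$, with $v_j$ at the constant height $j$ and with the height strictly rising elsewhere. Consider the box $Q\times[0,m+1]$, and project it along the $y$-axis to a rectangle $F$ in the $xz$-plane. The column $v_j$ projects to a point $q_j\in F$.

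Let $\lambda$ be a polygonal line across $F$ through all the $q_j$, which is the graph of a function of $x$ with values in $[1,m]$, and has one edge for each gap. Consider paths in $F\setminus\{q_1,\dots,q_m\}$ from the top side to the bottom side, up to homotopies in which the ends slide along these sides. The class of such a path is determined by the sequence of edges of $\lambda$ that it crosses.

\smallskip
\emph{Claim. Let $Z$ be an embedded arc in the box, disjoint from the lift of $V$, that runs from the top face to the bottom face with $y$ weakly decreasing. Suppose that its projection crosses $\lambda$ at most $r$ times. Then the knot formed by $V$, $Z$, a cap and a cup is carried by our arc.}
\smallskip

The number of crossings with $\lambda$ is odd. Repeating the last one an even number of times, we describe the class of the projection by a sequence of gaps $g_1,\dots,g_r$. Choose a point $p_i$ on the row $h_i$, in the interior of the gap~$g_i$. Delete the part of $H$ after~$p_r$, and let $H_i$ be its part from $p_i$ to $p_{i+1}$, for $0\le i<r$.

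Choose disjoint intervals of heights $J_0<J_2<J_4<\cdots$ above $m+1$, and $J_1>J_3>\cdots$ below~$0$. Lift $H_i$ into $S^2\times J_i$, so that it moves monotonically away from the heights of $V$ as it is traversed. Join consecutive pieces by posts over $p_0,\dots,p_{r-1}$. Take the closure, which adds posts over $p_r$ and~$s$.

The later pieces lie further out. Hence, apart from $H_i$, this knot meets the interior of the slab $S^2\times J_i$ only in posts over some of the points $s,p_{i+1},\dots,p_r$. Let $T_i$ be the union of the base of $Q$ with the segments that join $p_{i+1},\dots,p_r$ to the base, parallel to the $y$-axis. This is a tree that contains all these points, and $p_{i+1}$ is a leaf of it. By~\eqref{nested}, the arc $H_i$ meets $T_i$ only at~$p_{i+1}$.

The complement of $T_i$ in $S^2$ is simply connected. We apply Lemma~\ref{layer} to all of $H_i$ but a short final piece. It lets us replace $H_i$ by any other path from $p_i$ to $p_{i+1}$ that meets $T_i$ only at its end. For each $i\ge1$ we use the straight segment $p_ip_{i+1}$.

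These segments form a polygonal line along which $y$ decreases, and $H_0$ meets it only at~$p_1$. We can therefore move them vertically into the box, to height $m+\frac12$ for even $i$ and to height $\frac12$ for odd~$i$. Now the knot consists of $V$, an arc $Z_0$ in the box, a cap that contains $H_0$, and a cup.

Along $Z_0$ the coordinate $y$ is weakly decreasing. Its projection crosses $\lambda$ only along the posts, so it does so in the gaps $g_1,\dots,g_r$. Slide the ends of $Z_0$ to those of $Z$, keeping $y$ monotone and letting the cap and the cup follow. Lemma~\ref{layer}, with $y$ as the last coordinate, then takes $Z_0$ to~$Z$. This proves the claim.

\medskip\noindent
\textbf{Step 3: The view from the side.}
Let $S_1,\dots,S_m$ be arbitrary subsets of $\{1,\dots,n\}$. We obtain $Z$ from the snake in the slab $S^2\times[0,m+1]$ by bending its $n$ legs in the $x$-direction. The turns stay at heights $\frac12$ and $m+\frac12$. The $i$th leg stays monotone in height, and at height $j$ it passes to the right of $v_j$ if $i\in S_j$, and to the left of $v_j$ otherwise.

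The bent part of each leg can be made of $m+1$ straight segments. Hence the projection of $Z$ crosses $\lambda$ at most
\[
n(m+1)^2\le n(2n^2+2)^2\le 16n^5<r
\]
times, and the claim applies.

Straighten the legs again, by an isotopy of the box that moves points parallel to the $x$-axis. The column $v_j$ becomes a path across $Q$ that passes to the left of $b_i$ exactly when $i\in S_j$. The rest of $V$ stays outside the interior of~$Q$, in a simply connected region that contains none of the~$b_i$. Thus our arc carries $K_n(w)$ for
\[
w=a_{S_1}^{\,\varepsilon_1}\,a_{S_2}^{\,\varepsilon_2}\cdots a_{S_m}^{\,\varepsilon_m},
\]
where the sign $\varepsilon_j=\pm1$ is dictated by the direction of~$v_j$.

\medskip\noindent
\textbf{Step 4: The signs.}
Any two consecutive factors can produce any letter $a_i^{\pm1}$. If one of their two signs is the required exponent, use $\{i\}$ there and the empty set in the other factor. Otherwise both signs are opposite to it, and we use the appropriate one of the identities
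\[
a_i^{-1}=(a_{i+1}\cdots a_n)(a_1\cdots a_{i-1}),\qquad
a_i=(a_1\cdots a_{i-1})^{-1}(a_{i+1}\cdots a_n)^{-1},
\]
which follow from~\eqref{relations}. Unused factors are given the empty set. Since $m\ge 2n^2$, we obtain every word of length at most~$n^2$. By Lemma~\ref{word}, the arc carries~$K$.
\end{proof}

\section{Weaves}

In a general weave the rows and the columns are interleaved along the curve. Every row crosses every column, and this supplies enough loops to separate them.

\begin{theorem*}[\bf\ref{weave}]
Every curve that contains an $N\times N$ weave with $N\ge 2^{137n^5}$ carries~$K$.
\end{theorem*}

\begin{proof}
We have $N\ge 2R^4$. By Lemma~\ref{moves} and Proposition~\ref{separated}, it is enough to produce a separated $R\times R$ weave by passing to a subarc and erasing loops. List the $2N$ lines of the weave in their cyclic order along the curve. A \emph{run} is a maximal sequence of consecutive rows, or of consecutive columns, in this list.

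Suppose first that there are both a run of at least $2R$ columns and a run of at least $2R$ rows. Take the subarc from the start of the former to the end of the latter. Let $v$ be the last column of the first run, and let $h$ be the first row of the second. Erase the loop at their crossing. The remaining arc meets $Q$ in parts of $v$ and~$h$, and in the other lines of the two runs. At least $R$ of these columns lie on one side of~$v$, and at least $R$ of these rows lie on one side of~$h$. The corresponding quadrant of $Q$ contains a separated $R\times R$ weave.

Otherwise, after a quarter-turn of $Q$ if necessary, every run of rows is shorter than~$2R$. Let $Q'$ be a strip of $Q$ that contains exactly $R$ columns. Removing these columns from the curve leaves $R$ connecting arcs. One of them, $H$, contains at least $N/R$ rows. Cut the curve open at the end of~$H$, so that it becomes an arc $V$ followed by~$H$.

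Consider one of the $R-1$ connecting arcs in~$V$. If some row in it precedes some column in it, erase the loop at the crossing of its first row and its last column. In either case, the rows that remain in this connecting arc are at most one partial row and one run. The $R$ columns of $Q'$ are not affected.

Now $V$ contains at most $2R(R-1)$ rows or parts of rows. The full lines of these rows cut $Q'$ into at most $2R^2$ rectangles. One of these is crossed by at least $N/(2R^3)\ge R$ rows of~$H$. After slight shrinking, it meets $V$ only in the $R$ columns, and meets $H$ only in rows. So it contains a separated $R\times R$ weave.
\end{proof}

\section{Meanders}

The hypothesis of Theorem~\ref{meander} does not directly give a weave, since many of the crossings might disappear when bigons are removed. We use a parity argument to find many crossings that survive. We need the theorem of Hanani and Tutte~\cite{Tut}, in the following case: in every generic drawing of $K_{3,3}$ on the sphere, some two edges without a common vertex cross an odd number of times.

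\begin{theorem*}[\bf\ref{meander}]
If $M$ is large enough, then a curve carries $K$ whenever it has two simple subarcs $A$ and $B$, with disjoint parameter intervals and $M+1$ pieces each, such that every piece of $A$ crosses every piece of~$B$.
\end{theorem*}

\begin{proof}
Take the subarc from the start of $A$ to the end of~$B$. Erase the loop at a crossing of the last piece of $A$ with the first piece of~$B$. We obtain an arc $W$ made of two simple arcs, which we still call $A$ and~$B$. They contain pieces $A_1,\dots,A_M$ and $B_1,\dots,B_M$, and we choose a crossing $c_{ij}$ of each $A_i$ with each~$B_j$. Trim the pieces slightly so that no two share an end.

\medskip\noindent
\textbf{Step 1: Odd crossings.}
Let $A_i^j$ be the initial part of $A_i$ that ends just before~$c_{ij}$, and let $B_j^i$ be the initial part of $B_j$ that ends just before~$c_{ij}$. Draw $K_{M,M}$ with its vertices at the starting points of the pieces, and with the edge $ij$ running out along $A_i$ to $c_{ij}$ and back along~$B_j$. After a small perturbation, two edges $ij$ and $kl$ without a common vertex cross
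\[
|A_i^j\cap B_l^k|+|A_k^l\cap B_j^i|
\]
times. There are $\binom M3^2$ copies of $K_{3,3}$, and each such pair of edges lies in $(M-2)^2$ of them. Hence $|A_i^j\cap B_l^k|$ is odd for at least $M^2(M-1)^2/36$ quadruples $(i,j,k,l)$.

Choose an index $j(i)$ for each~$i$, and an index $k(l)$ for each~$l$, uniformly and independently. Put $\alpha_i=A_i^{j(i)}$ and $\beta_l=B_l^{k(l)}$. By linearity of expectation, for some choice there are at least $(M-1)^2/36$ pairs $(i,l)$ such that $|\alpha_i\cap\beta_l|$ is odd.

\medskip\noindent
\textbf{Step 2: Most faces are squares.}
Mark the ends of all the $\alpha_i$ and $\beta_l$, the two ends of~$W$, and the common end of $A$ and~$B$. There are at most $\mu=4M+3$ marks. Remove bigon faces that have no mark on their boundary, until none is left. This keeps $A$ and $B$ simple, and it preserves the parity of each $|\alpha_i\cap\beta_l|$.

View $W$ as a connected plane graph whose vertices are its crossings and its two ends. If $|f|$ denotes the length of the boundary of a face~$f$, then Euler's formula gives $\sum_f(|f|-4)=-2$. Call a face \emph{plain} if it has length $4$ and no mark.

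The edges of an unmarked face alternate between $A$ and~$B$. So an unmarked face that is not plain has $|f|\ge6$, and hence $|f|\le 3(|f|-4)$. Each of the at most $2\mu$ marked faces satisfies $|f|\le3(|f|-4)+10$. Summing, we find that at most $20\mu$ crossings lie on faces that are not plain.

Put $D=R+1$. At most $20\mu\cdot4^{2D+1}$ crossings lie within graph distance $2D$ of those crossings. This number is linear in~$M$, while the number of pairs $(i,l)$ that cross is quadratic. So for large $M$ there is a pair $(i,l)$ with the following property. If $c$ is the first crossing with $\beta_l$ along~$\alpha_i$, then every vertex within distance $2D$ of $c$ is a crossing surrounded by four plain faces.

\medskip\noindent
\textbf{Step 3: An embedded grid.}
Give each plain face the metric of a unit square. Developing these squares around $c$ gives a local isometry $\varphi$ from $[-D,D]^2$ into their union, with $\varphi(0,0)=c$. It sends the lines of the integer grid parallel to the $y$-axis into~$A$, and those parallel to the $x$-axis into~$B$. Its image contains no marks. Since $A$ and $B$ are simple, $\varphi$ embeds the $y$-axis in $\alpha_i$ and the $x$-axis in~$\beta_l$.

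We claim that $\varphi$ is injective on $[-D/2,D/2]^2$. Suppose that $\varphi(u)=\varphi(u')$ for two distinct points of this square. Then $\varphi\circ\tau=\varphi$ near~$u$, where $\tau$ is an orientation-preserving isometry of the plane that takes $u$ to $u'$ and preserves each family of grid lines. This identity extends to the convex set on which both sides are defined.

The map $\tau$ is a half-turn or an integer translation. A half-turn would contradict the local injectivity of $\varphi$ at the midpoint of $u$ and~$u'$. For a translation by $(p,q)\ne(0,0)$, we have $|p|,|q|\le D$, and
\[
\varphi(0,q)=\varphi(-p,0),\qquad \varphi(0,-q)=\varphi(p,0).
\]
Since the axes are embedded, both $p$ and $q$ are nonzero. Then $\varphi(0,q)$ and $\varphi(0,-q)$ are crossings of $\alpha_i$ with $\beta_l$, on opposite sides of $c$ along~$\alpha_i$. This contradicts the choice of~$c$.

As $D$ is odd, the image of $[-D/2,D/2]^2$ is a disk that meets $W$ in a $D\times D$ weave. The columns lie in $A$ and the rows lie in~$B$, so it is separated. Proposition~\ref{separated} and Lemma~\ref{moves} complete the proof.
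\end{proof}

\section{Consequences}

\noindent
{\bf Gauss Words}

\nopagebreak
\begin{corollary*}[\bf\ref{gauss}]
A set of curves, each made of at most $k$ simple arcs, is universal if each bipartite word is a subword of all but finitely many of them.
\end{corollary*}

\begin{proof}
Given a knot, take $M$ from Theorem~\ref{meander} and put $L=(k+1)(M+1)$. Consider the bipartite word on the letters $(i,j)\in\{1,\dots,L\}^2$, whose first half is sorted by $i$ and whose second half is sorted by~$j$. A curve with this subword has two subarcs with $L$ pieces each, such that every piece of one crosses every piece of the other.

In each subarc, group the pieces into $k+1$ blocks of $M+1$ consecutive pieces. Some block has none of the $k$ division points in its interior, and so it is simple. Apply Theorem~\ref{meander} to these two blocks.
\end{proof}

\medskip\noindent
{\bf Billiards and Fences}

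\nopagebreak\medskip\noindent
The billiard curve of slope $p/q$ in a square, and the standard projection of the $(p,q)$ torus knot, contain weaves whose size tends to infinity with $\min(p,q)$. By Theorem~\ref{weave}, any sequence of such curves with $\min(p,q)\to\infty$ is universal. The same holds after any modification of these curves away from the weaves.

On the other hand, a large grid minor in the underlying graph cannot take the place of a weave. The \emph{fence} curves of~\cite[Section 6]{EHLN} have arbitrarily large grid minors, and their universality was left open there. A negative answer follows at once from a theorem of Duzhin and Shkolnikov~\cite{DS}.

Indeed, the crossings of a fence are paired into bigons. In any diagram, each of these is either a clasp or can be removed. So a fence carries only knots that have a \emph{matched} diagram, one whose crossings are paired into clasps. It is proved in~\cite{DS} that $9_{35}$, $9_{37}$, $9_{41}$, $9_{46}$, $9_{47}$, $9_{48}$ and $9_{49}$ have no such diagram. These are seven of the eleven nine-crossing knots that did not appear in the experiments of~\cite{EHLN}.

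\section{Questions}\label{questions}

\noindent
{\bf Characterization}

\nopagebreak\medskip\noindent
The statement that one would most like to have is the following, which was suggested in~\cite{EHLN}.

\begin{question}
Is a set of curves universal if and only if each bipartite word is a subword of all but finitely many of them?
\end{question}

For sufficiency, there is a gap between two counts. If a curve contains the word on $L^2$ letters used above, then erasing loops between consecutive letters reduces it to an arc made of $O(L^2)$ simple arcs. Our proof applies when there are $o(L)$ simple arcs.

Necessity is tied to the growth of finite type invariants. Let $v_d$ be the dimension of the space of rational knot invariants of order at most~$d$. As far as we know, it is open whether $v_d$ grows faster than exponentially.

\begin{proposition}
Suppose that $v_d$ is not bounded by any exponential function of~$d$. Then in every universal set, each bipartite word is a subword of all but finitely many curves.
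\end{proposition}

\begin{proof}
Otherwise there is a bipartite word $u$ such that every knot has a diagram avoiding~$u$. Fix such a diagram, with a base point, for each knot. By a theorem of Goussarov~\cite{GPV}, every invariant of order at most $d$ is a linear combination of functions that count the occurrences of a given based Gauss diagram with at most $d$ arrows. On our diagrams, the counts of Gauss diagrams that contain $u$ vanish. So it is enough to show that only exponentially many Gauss diagrams avoid~$u$.

Encode a diagram with $e$ arrows by the $2e\times2e$ zero-one matrix that has a $1$ at $(i,j)$ when $i<j$ are the two ends of an arrow. This loses a factor of $4^e$, for directions and signs. Enlarge the permutation matrix of $u$ by a new last row and a new first column, with a $1$ where they meet. Any occurrence of the enlarged matrix yields the subword~$u$, since the new entry forces all the chosen rows to precede all the chosen columns. By Klazar~\cite{Kla} and Marcus and Tardos~\cite{MT}, the number of $2e\times2e$ zero-one matrices that avoid a fixed permutation matrix is at most exponential in~$e$.
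\end{proof}

Under this hypothesis, Corollary~\ref{gauss} characterizes the universal sets of meanders.

\bigskip\noindent
{\bf Efficiency}

\nopagebreak\medskip\noindent
Together with Belousov's bound, Theorem~\ref{weave} gives a weave size that is doubly exponential in the crossing number of the knot. One exponential comes from potholders themselves. The other comes from the selection of nested rows in the proof of Proposition~\ref{separated}.

\begin{question}
Can $N$ in Theorem~\ref{weave} be taken polynomial in~$n$?
\end{question}

\end{document}
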